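\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bA}{\mathbb A}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\jx}{\langle x\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\begin{document}

\subjclass[2020]{Primary 42B25, Secondary 11P55}
\keywords{Discrete spherical maximal function, weighted inequality}

\title[Weights for the discrete spherical maximal function]
{Sharp power weight inequalities for the discrete spherical maximal function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The power weights for the spherical maximal function on $\R^d$ are now completely known. We solve the corresponding problem for the discrete spherical maximal function of Magyar, Stein and Wainger on $\Z^d$, $d\geq5$. It is bounded on $\ell^p((1+|x|)^\alpha)$ if and only if $p>d/(d-2)$ and $2-d\leq\alpha<(d-2)p-d$. For these $p$, it is also of weak type when $\alpha=(d-2)p-d$, although the Euclidean analogue of this statement is false. The critical case $\alpha=2-d$ gives a uniform bound for all superharmonic weights.
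\end{abstract}

\maketitle

\section{Introduction}
Let $d\geq5$. For $x\in\Z^d$ and an integer $n\geq1$, let $S(x,n)=\{y\in\Z^d:|x-y|^2=n\}$. The discrete spherical averages and their maximal function are
\[ A_nf(x)=\frac1{|S(x,n)|}\sum_{y\in S(x,n)}f(y),\qquad Mf(x)=\sup_{n\geq1}|A_nf(x)|. \]
After the work of Magyar \cite{Ma} on dyadic ranges of radii, Magyar, Stein and Wainger \cite{MSW} showed that $M$ is bounded on $\ell^p(\Z^d)$ exactly when
\[ p>p_0:=\frac d{d-2}. \]
Ionescu \cite{I} then proved the restricted weak type estimate at $p=p_0$.

For the Euclidean maximal function of Stein \cite{S} and Bourgain \cite{B2}, weighted estimates have a long history. When $p>d/(d-1)$, Duoandikoetxea and Vega \cite{DV} obtained the bound on $L^p(|x|^\alpha)$ for $1-d<\alpha<(d-1)p-d$, which left only the exponent $\alpha=1-d$ undecided. J. Lee \cite{L} settled this exponent for $p\geq2$ ($p>2$ in the plane), and Fraccaroli, Lee, Lei, Roos and Seeger \cite{FLLRS} recently treated $p<2$. See \cite{FRS,RS} for restricted sets of radii.

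We study the same question on the lattice, for the weights $\jx^\alpha$, where $\jx=1+|x|$. The weighted estimates for $M$ that we know of come from the sparse bounds of Kesler \cite{K} and of Kesler, Lacey and Mena \cite{KLM}. By \cite{BFP}, a sparse bound with exponents $(p_1,q')$, $p_1<p<q$, yields the range
\[ -d(1-p/q)<\alpha<d(p/p_1-1). \]
Such a bound requires $p_1\geq p_0$. Testing it on a sphere and its center shows that it also requires $q\leq dp_1/2$. Hence this range can contain neither $2-d$ nor $(d-2)p-d$. To our knowledge, the optimal range of $\alpha$ had not been found even up to its endpoints. Our first theorem determines it.

\begin{thm}\label{main}
Let $d\geq5$, $1\leq p<\infty$ and $\alpha\in\R$.
\begin{enumerate}
\item $M$ is bounded on $\ell^p(\jx^\alpha)$ if and only if $p>p_0$ and
\[ 2-d\leq\alpha<(d-2)p-d. \]
\item Let $p>p_0$. Then $M$ is bounded from $\ell^p(\jx^\alpha)$ to $\ell^{p,\infty}(\jx^\alpha)$ if and only if
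\[ 2-d\leq\alpha\leq(d-2)p-d. \]
\end{enumerate}
\end{thm}

We do not treat weak type estimates at $p=p_0$. The upper endpoint in (2) is special to the lattice. On $\R^d$, the function $|x|^{1-d}(\log\frac1{|x|})^{-1}\one_{|x|<1/2}$ belongs to $L^p(|x|^{(d-1)p-d})$, and its spherical maximal function is infinite almost everywhere.

The critical weight $\jx^{2-d}$ is comparable to the Green function of $\Z^d$. For this reason it controls a large class of weights which need not be radial. Recall that $u:\Z^d\to(0,\infty)$ is \emph{superharmonic} if $A_1u\leq u$.

\begin{thm}\label{super}
Let $d\geq5$, and let $u,v$ be positive superharmonic functions on $\Z^d$. Then $Mv\leq C_d\,v$. Moreover, if $p_0<p<\infty$ and $0\leq\beta<p-p_0$, then
\[ \sum_{x\in\Z^d}(Mf)^p\,u\,v^{-\beta}\leq C_{d,p,\beta}\sum_{x\in\Z^d}|f|^p\,u\,v^{-\beta}. \]
The constants do not depend on $u$ and $v$.
\end{thm}

Both theorems follow from two localized estimates. Let $B_r=\{x\in\Z^d:|x|\leq r\}$. For integers $0\leq k\leq j$, we set
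\[ M_jf(x)=\sup_{4^j\leq n<4^{j+1}}|A_nf(x)|,\qquad \gamma_{j,k}=2^{-k}+2^{-(j-k)}. \]

\begin{prop}\label{local}
Let $d\geq5$ and $p_0<p<\infty$. There is $\delta=\delta(d,p)>0$ such that, for $0\leq k\leq j$,
\begin{equation}\label{inner}
\sum_{|x|\leq2^k}M_jf(x)^p\lesssim\gamma_{j,k}^{\delta}\,2^{-(d-2)(j-k)}\|f\|_{\ell^p}^p.
\end{equation}
Also, for $0\leq k\leq j$ and $|x|\geq2^j$,
\begin{equation}\label{outer}
M\one_{B_{2^k}}(x)\lesssim\gamma_{j,k}^{1/4}\,2^{-(d-2)(j-k)}.
\end{equation}
\end{prop}

\begin{rmk}
No gain in \eqref{inner} is possible at $k=0$ or at $k=j$. This is seen from the indicator functions of $S(0,4^j)$ and of $B_{2^{j+2}}$. What we need is that $\sum_{k\leq j}\gamma_{j,k}^\delta$ is bounded independently of $j$.
\end{rmk}

Let us describe the argument. Its plan is taken from Lee \cite{L}. At the critical weight the dyadic pieces of the operator have no decay. One therefore decomposes $|x|$ dyadically as well, and proves geometric decay away from the region where the main contribution occurs. On the lattice there are two such regions, $|x|\lesssim1$ and $|x|\sim2^j$.

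The decay in \cite{L} comes from local smoothing and spherical harmonics, which are not available here. We view \eqref{inner} instead as an incidence problem between points and spheres of radius about $2^j$ with centers in $B_{2^k}$. The circle method solves this problem when each point lies on a small proportion of the spheres. In the opposite case the minor arcs lose a power of $2^{j-k}$. There we use the fact that $d-1$ spheres in general position meet in a circle, which carries few lattice points. The two ranges cover all cases, and they meet exactly when $d=5$. For \eqref{outer} we use $L^2$ orthogonality in the variable of the circle method, much as Plancherel's theorem is used in the time variable in \cite{L}.

\subsection*{Notations}
\begin{enumerate}
\item $A\lesssim B$ means $A\leq CB$, where $C$ may depend on $d$, on the exponents, and on $\epsilon$. Estimates containing $\epsilon$ hold for every small $\epsilon>0$. We write $A\sim B$ if $A\lesssim B\lesssim A$.
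\item We write $e(t)=e^{2\pi it}$, and $\|t\|$ is the distance from $t$ to $\Z$. The symbol $|E|$ denotes cardinality for subsets of $\Z^d$ and Lebesgue measure for subsets of $[0,1]$.
\item We set $\bA_0=B_1$ and $\bA_k=B_{2^k}\setminus B_{2^{k-1}}$ for $k\geq1$. The spaces $\ell^p(w)$ and $\ell^{p,\infty}(w)$ are defined by the measure with mass $w(x)$ at $x$.
\end{enumerate}

\section{Preliminaries}
\subsection{Basic properties}
We use the following known results for $d\geq5$. First, $|S(x,n)|\sim n^{(d-2)/2}$ for all $n\geq1$ (see \cite{MSW}). Second, we have the unweighted estimates.

\begin{thm}[\cite{MSW}, \cite{I}]\label{msw}
$M$ is bounded on $\ell^p(\Z^d)$ for $p>p_0$. Also, $\lambda^{p_0}|\{M\one_F>\lambda\}|\lesssim|F|$ for all $\lambda>0$ and finite $F\subset\Z^d$.
\end{thm}

We use the Marcinkiewicz interpolation theorem in the following form (see \cite[Chapter V]{SW}). The dependence on the constants follows by rescaling the operator and the measure on the target space.

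\begin{lem}\label{interp}
Let $1<q<p<\infty$, and let $T$ be a sublinear operator. Suppose that $\lambda^q|\{|T\one_F|>\lambda\}|\leq D|F|$ for all $\lambda$ and $F$, and that $\|Tf\|_{\ell^\infty}\leq L\|f\|_{\ell^\infty}$. Then $\|Tf\|_{\ell^p}^p\lesssim DL^{p-q}\|f\|_{\ell^p}^p$.
\end{lem}

The Green function $G=\sum_{i\geq0}A_1^i\one_{\{0\}}$ is superharmonic, and $G(x)\sim\jx^{2-d}$ (see \cite{Sp}). Every positive superharmonic function has a Riesz decomposition
\begin{equation}\label{riesz}
u=c+\sum_{z\in\Z^d}\mu(z)G(\cdot-z),\qquad c\geq0,\quad\mu\geq0.
\end{equation}
Indeed, put $\mu=u-A_1u$, so that $u=A_1^lu+\sum_{i<l}A_1^i\mu$. The functions $A_1^lu$ decrease to a nonnegative harmonic function, which is constant by Liouville's theorem \cite{Sp}.

Finally, we fix a Schwartz function $\varphi\geq0$ on $\R$ such that $\varphi\geq1$ on $[-1,1]$ and $\widehat\varphi(\xi)=\int\varphi(t)e(-t\xi)dt$ is supported in $[-1/2,1/2]$.

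\subsection{Small fractional parts}
For $T\geq1$ and $\eta>0$, let
\[ \cN_{T,\eta}(\theta)=\#\{t\in\Z:|t|\leq T,\ \|2\theta t\|\leq\eta\}. \]
The sets where this function is large will be our major arcs. The next lemma is standard, and we include its proof.

\begin{lem}\label{bohr}
Suppose $T\eta\geq1$.
\begin{enumerate}
\item An interval of length $T$ contains at most $\cN_{T,\eta}(\theta)$ integers $t$ for which $2\theta t$ lies in a given arc of $\R/\Z$ of length $\eta$. Also, $\int_0^1\cN_{T,\eta}\lesssim T\eta$.
\item If $s\geq11T\eta$, then $\{\theta\in[0,1]:\cN_{T,\eta}(\theta)\geq s\}$ is covered by $O(T^2/s^2)$ intervals of length $\eta/T$. In particular, its measure is $O(T\eta/s^2)$.
\end{enumerate}
\end{lem}

\begin{proof}
The first claim in (1) follows by taking differences. The second holds since each $t\neq0$ contributes at most $2\eta$ to the integral.

For (2), suppose $\cN_{T,\eta}(\theta)\geq s$. The lattice $\{(t,2\theta t-l):t,l\in\Z\}$ has covolume one and has at least $s$ points in $[-T,T]\times[-\eta,\eta]$. If these points were not collinear, their convex hull could be divided into at least $s-2$ lattice triangles. Each has area at least $1/2$, so we would get $s\leq8T\eta+2$, which is false.

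Thus the points are the multiples $iz$, $|i|\leq I$, of one lattice vector $z$, and $I\geq s/3$. Their first coordinates are not all equal. Hence there is an integer $1\leq q\leq3T/s$ with $\|2\theta q\|\leq3\eta/s$. For fixed $q$, such $\theta$ lie in $2q+1$ intervals of length $3\eta/(qs)$, and these are covered by $O(T/s)$ intervals of length $\eta/T$. It remains to sum in $q$.
\end{proof}

\subsection{Lattice points on circles}
We need a well known consequence of the divisor bound (compare \cite{BP}).

\begin{lem}\label{circle}
Let $R\geq1$. A circle in $\R^d$ of radius at most $2R$ contains $O(R^\epsilon)$ points of $\Z^d$.
\end{lem}

\begin{proof}
We may assume that the circle contains three lattice points $0,y_1,y_2$. Put $A=|y_1|^2$, $B=y_1\cdot y_2$, $C=|y_2|^2$ and $D=AC-B^2\geq1$. By Cramer's rule, a lattice point in the plane of the circle has the form $(sy_1+ty_2)/D$ with $s,t\in\Z$. It is on the circle if and only if $As^2+2Bst+Ct^2=D(As+Ct)$, that is,
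\[ (2As+2Bt-DA)^2+D\big(2t-A(C-B)\big)^2=E, \]
where $E=D^2A^2+DA^2(C-B)^2$. Note that $1\leq E\lesssim R^{12}$. Distinct solutions give distinct algebraic integers of norm $E$ in $\mathbb Q(\sqrt{-D})$. The number of these is at most six times the number of divisors of $E$.
\end{proof}

For $z\in\Z^d\setminus\{0\}$, let $h(z)=|z|/\gcd(z_1,\dots,z_d)$.

\begin{lem}\label{two}
Let $x\neq x'$ belong to $B_R$, and let $n,n'\leq4R^2$. Then
\[ |S(x,n)\cap S(x',n')|\lesssim R^{d-3+\epsilon}h(x-x')^{-1/2}. \]
\end{lem}

\begin{proof}
Fix $y_0$ in the intersection. The intersection lies in $y_0+\Lambda$, where $\Lambda=\Z^d\cap(x-x')^\perp$ has rank $d-1$ and covolume $h=h(x-x')\leq2R$. Take a reduced basis $v_1,\dots,v_{d-1}$ of $\Lambda$, so that $1\leq|v_1|\leq\dots\leq|v_{d-1}|$ and $\prod|v_i|\sim h$ (see \cite{C}). In particular, $|v_i|\lesssim R$.

If $y_0+\sum c_iv_i\in S(x,n)$, then $|c_i|\lesssim R/|v_i|$ by Cramer's rule and Hadamard's inequality. So the number of possible $(c_3,\dots,c_{d-1})$ is
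\[ \lesssim\prod_{i=3}^{d-1}\frac R{|v_i|}\lesssim R^{d-3}h^{-\frac{d-3}{d-1}}\leq R^{d-3}h^{-1/2}. \]
For each choice the points lie on one circle, and Lemma \ref{circle} applies.
\end{proof}

\section{Proof of the main theorems}
Here we deduce Theorems \ref{main} and \ref{super} from Proposition \ref{local}. We may assume $f\geq0$. We begin with the critical weight.

\begin{lem}\label{crit}
Let $g(x)=\jx^{2-d}$. Then $Mg\lesssim g$, and $M$ is bounded on $\ell^p(g)$ for $p_0<p<\infty$.
\end{lem}

\begin{proof}
Clearly $Mg(0)\leq g(0)$. If $2^j\leq|x|<2^{j+1}$, we use
\[ g\lesssim2^{-(d-2)j}+\sum_{k=0}^j2^{-(d-2)k}\one_{B_{2^k}}. \]
Then \eqref{outer} gives $Mg(x)\lesssim2^{-(d-2)j}(1+\sum_{k\leq j}\gamma_{j,k}^{1/4})\lesssim g(x)$.

For the second claim, let $x\in\bA_k$. The spheres which occur in $M_jf(x)$ lie in $B_{2^{k+3}}$ if $j\leq k+1$. They lie in $\widetilde\bA_j=\bA_j\cup\bA_{j+1}\cup\bA_{j+2}$ if $j\geq k+2$. Hence $\|Mf\|_{\ell^p(g)}^p\lesssim I_1+I_2$, where
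\begin{align*}
I_1&=\sum_{k\geq0}2^{-(d-2)k}\|M(f\one_{B_{2^{k+3}}})\|_{\ell^p}^p,\\
I_2&=\sum_{k\geq0}2^{-(d-2)k}\sum_{j\geq k+2}\ \sum_{x\in\bA_k}M_j(f\one_{\widetilde\bA_j})(x)^p.
\end{align*}
By Theorem \ref{msw},
\[ I_1\lesssim\sum_yf(y)^p\sum_{k\geq0:\,2^{k+3}\geq|y|}2^{-(d-2)k}\lesssim\|f\|_{\ell^p(g)}^p. \]
By \eqref{inner},
\[ I_2\lesssim\sum_{j\geq2}2^{-(d-2)j}\|f\one_{\widetilde\bA_j}\|_{\ell^p}^p\sum_{k\leq j}\gamma_{j,k}^\delta\lesssim\|f\|_{\ell^p(g)}^p.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{super}]
Since $M$ commutes with translations, Lemma \ref{crit} holds for $G(\cdot-z)$ in place of $g$, uniformly in $z$. By Theorem \ref{msw}, its conclusions also hold for constant weights. Summing by means of \eqref{riesz}, we obtain $Mv\lesssim v$ and
\begin{equation}\label{uweight}
\sum(Mf)^qu\lesssim\sum f^qu,\qquad p_0<q<\infty.
\end{equation}
Now let $q=p-\beta>p_0$ and $\tilde f=(f^pv^{-\beta})^{1/q}$. Since $f=\tilde f^{q/p}v^{\beta/p}$, H\"older's inequality gives
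\[ (Mf)^p\leq(M\tilde f)^q(Mv)^\beta\lesssim(M\tilde f)^qv^\beta. \]
We conclude by applying \eqref{uweight} to $\tilde f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first check the necessary conditions. For $x\neq0$, we have $M\one_{\{z\}}(z+x)\sim|x|^{2-d}$. So the strong type bound implies
\[ \sum_{x\neq0}|x|^{(2-d)p}\langle z+x\rangle^\alpha\lesssim\langle z\rangle^\alpha. \]
Taking $z=0$ gives $\alpha<(d-2)p-d$. Dividing by $\langle z\rangle^\alpha$, letting $|z|\to\infty$, and using Fatou's lemma gives $p>p_0$. The weak type bound for $\one_{\{0\}}$, tested on $\bA_j$ for large $j$, gives $\alpha\leq(d-2)p-d$. Finally, if $f=\one_{S(0,n)}$, then $Mf(0)=1$ and $\|f\|_{\ell^p(\jx^\alpha)}^p\sim n^{(d-2+\alpha)/2}$. Thus either bound forces $\alpha\geq2-d$.

Next, let $p>p_0$. If $2-d\leq\alpha\leq0$, then $u=G^{-\alpha/(d-2)}$ is superharmonic by concavity, and we apply Theorem \ref{super} with $\beta=0$. If $0<\alpha<(d-2)p-d$, we apply it with $u=1$, $v=G$ and $\beta=\alpha/(d-2)$. This proves (1).

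It remains to prove the weak type bound for $w=\jx^\alpha$, where
\[ \alpha=(d-2)p-d=(d-2)(p-p_0)>0. \]
Put $f_k=f\one_{\bA_k}$ and $a_k=\|f_k\|_{\ell^p(w)}$. For $j\geq k+4$, we regard $M$ as an operator from functions on $\bA_k$ to functions on $\bA_j$. By \eqref{outer}, its $\ell^\infty$ norm is $O(\gamma_{j,k}^{1/4}2^{-(d-2)(j-k)})$. Theorem \ref{msw} and Lemma \ref{interp} with $q=p_0$ therefore give
\begin{equation}\label{offdiag}
\|\one_{\bA_j}Mf_k\|_{\ell^p(w)}\lesssim\gamma_{j,k}^{\delta_0}a_k,\qquad\delta_0=\frac{p-p_0}{4p}.
\end{equation}
We have
\[ Mf\leq\sum_j\one_{\bA_j}M\Big(\sum_{k\geq j-3}f_k\Big)+\sum_j\one_{\bA_j}\sum_{j/2\leq k\leq j-4}Mf_k+\sum_kT_k, \]
where $T_k=\sum_{j>\max\{2k,k+3\}}\one_{\bA_j}Mf_k$.

By Theorem \ref{msw}, the $p$-th power of the $\ell^p(w)$ norm of the first term is
\[ \lesssim\sum_j2^{\alpha j}\sum_{k\geq j-3}2^{-\alpha k}a_k^p\lesssim\sum_ka_k^p. \]
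In the second term $\gamma_{j,k}\lesssim2^{-(j-k)}$, so \eqref{offdiag} and Young's inequality give the same bound.

In $T_k$ we have $\gamma_{j,k}\lesssim2^{-k}$. Suppose $a_k\neq0$, fix $\lambda>0$, and define $j_0\in\R$ by $\lambda=2^{-(d-2)j_0}a_k$. On $\bA_j$,
\[ T_k\lesssim2^{-(d-2)j}\|f_k\|_{\ell^1}\lesssim2^{-(d-2)j+dk}a_k. \]
So $\{T_k>\lambda\}$ meets $\bA_j$ only if $j\leq j_0+2k+C$. Since $w(\bA_j)\sim2^{(d-2)pj}$, the annuli with $j\leq j_0-k$ have total weight $O(2^{-(d-2)pk}(a_k/\lambda)^p)$. On each of the remaining $O(k+1)$ annuli we use \eqref{offdiag} and Chebyshev's inequality. This yields
\[ \|T_k\|_{\ell^{p,\infty}(w)}\lesssim(k+1)^{1/p}2^{-\delta_0k}a_k. \]
The space $\ell^{p,\infty}(w)$ is normable and $a_k\leq\|f\|_{\ell^p(w)}$, so we can sum in $k$. This proves (2).
\end{proof}

\section{Proof of Proposition \ref{local}}
Throughout this section we write
\[ r=2^k,\qquad R=2^j,\qquad K=R/r,\qquad\gamma=\gamma_{j,k}=r^{-1}+K^{-1}, \]
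and
\[ a(\theta)=\cN_{8dR,1/r}(\theta),\qquad b(\theta)=\cN_{8dr,1/r}(\theta). \]
Note that $1\leq b\leq a$ and $b\lesssim r$. By Lemma \ref{bohr}, with $C_1=88d$,
\begin{equation}\label{ab}
\int_0^1b\lesssim1,\qquad|\{\theta\in[0,1]:a(\theta)\geq Ks\}|\lesssim\frac1{Ks^2}\quad(s\geq C_1).
\end{equation}

We start with \eqref{outer}, which is a bound for lattice points in a spherical cap. Bounds of this kind were obtained by Bourgain and Rudnick \cite{BR}. A small gain suffices for us, but we cannot allow a factor $R^\epsilon$, so we give a direct proof.

\begin{proof}[Proof of \eqref{outer}]
The estimate is trivial if $K<8d$, so assume $K\geq8d$. A sphere centered at $x$ which meets $B_r$ has radius at least $R/2$. Thus it suffices to show
\begin{equation}\label{cap}
|S(x,n)\cap B_r|\lesssim\gamma^{1/4}r^{d-2}.
\end{equation}
We may assume $|x_1|\geq R/\sqrt d\geq8r$. Take a smooth $\omega\geq0$ supported in $[-2,2]$ with $\omega\geq1$ on $[-1,1]$, and put $W_i(\theta)=\sum_{y\in\Z}\omega(y/r)e(\theta(y-x_i)^2)$. Then
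\[ |S(x,n)\cap B_r|\leq\int_0^1e(-\theta n)\prod_{i=1}^dW_i(\theta)\,d\theta\leq\int_0^1\prod_{i=1}^d|W_i|. \]
By Weyl differencing, Poisson summation and Lemma \ref{bohr}(1),
\begin{equation}\label{weyl}
|W_i(\theta)|^2\lesssim r\sum_{|t|\leq4r}(1+r\|2\theta t\|)^{-2}\lesssim r\,b(\theta).
\end{equation}

The gain comes from $W_1$. For $|y|,|y'|\leq2r$, we have $|(y-x_1)^2-(y'-x_1)^2|\gtrsim R|y-y'|$. If $I$ is an interval of length $r^{-2}$ with center $\theta_I$, expanding the square gives
\begin{equation}\label{short}
\int_I|W_1|^2\leq\int_\R\varphi(r^2(\theta-\theta_I))|W_1(\theta)|^2d\theta\lesssim r^{-2}\cdot r\Big(1+\frac{r^2}R\Big)=\gamma.
\end{equation}
For dyadic $1\leq s\lesssim r$, the set $E_s=\{\theta\in[0,1]:s\leq b(\theta)<2s\}$ is covered by $O(r^2/s^2)$ such intervals. This follows from Lemma \ref{bohr}(2) if $s\geq C_1$, and is trivial otherwise. By \eqref{weyl}, \eqref{short} and the Cauchy--Schwarz inequality,
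\[ \int_{E_s}|W_1|\lesssim s^{-2}\min\{(rs)^{1/2},r\gamma^{1/2}\}\leq s^{-7/4}r^{3/4}\gamma^{1/4}. \]
Using \eqref{weyl} for the other factors, we get
\[ \int_0^1\prod_{i=1}^d|W_i|\lesssim\gamma^{1/4}\sum_{s\lesssim r}(rs)^{\frac{d-1}2}s^{-7/4}r^{3/4}\lesssim\gamma^{1/4}r^{d-2}, \]
since $(d-1)/2>7/4$. This is \eqref{cap}.
\end{proof}

We turn to \eqref{inner}. Consider the following configuration. We are given a nonempty set $X\subset B_r$, a finite set $F\subset\Z^d$, a number $\nu>0$, and for each $x\in X$ a sphere $S_x=S(x,n_x)$ such that
\begin{equation}\label{config}
R^2\leq n_x<4R^2,\qquad|S_x\cap F|\geq\nu.
\end{equation}
We define
\[ m=\frac{\nu|X|}{|F|},\qquad H=\frac{r^d}m. \]
Thus a point of $F$ lies on at least $m$ of the spheres on average.

Our first bound uses the circle method. As in \cite{B1} and \cite{I}, we balance a trivial estimate against an $\ell^2$ estimate, with a threshold depending on the configuration. The $\ell^2$ estimate is a large sieve inequality for a thin shell.

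\begin{lem}\label{arcs}
Under \eqref{config}, we have $\nu\lesssim HK^{d-1}+H^{\frac{d-2}2}K^{\frac d2}$.
\end{lem}

\begin{proof}
We first localize to a shell. For integers $K\leq l<2K$, let
\[ X_l=\{x\in X:lr\leq\sqrt{n_x}<(l+1)r\},\qquad\Omega_l=\{y\in\Z^d:(l-1)r\leq|y|\leq(l+2)r\}. \]
Then $S_x\subset\Omega_l$ for $x\in X_l$, and $\sum_l|F\cap\Omega_l|\leq4|F|$. So there is $l$ with $X_l\neq\emptyset$ and $|F\cap\Omega_l|/|X_l|\leq4|F|/|X|$. Replacing $(X,F)$ by $(X_l,F\cap\Omega_l)$ multiplies $H$ by at most $4$. Hence we may assume $F\subset\Omega=\Omega_l\subset B_{3R}$.

Cover $\Omega$ by the $2d$ sets $\Omega^{i,\pm}=\{y\in\Omega:\pm y_i=\max_{i'}|y_{i'}|\}$. If $y,y'\in\Omega^{i,\pm}$ differ only in the $i$-th coordinate, then
\[ |y_i-y_i'|(|y_i|+|y_i'|)=\big||y|^2-|y'|^2\big|\leq3r\sqrt d\,(|y_i|+|y_i'|), \]
so $|y_i-y_i'|\leq3r\sqrt d$. We apply Lemma \ref{bohr}(1) in each coordinate, treating the $i$-th one last. For every $y\in\Z^d$, this gives
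\begin{equation}\label{shell}
\#\big\{y'\in\Omega:\|2\theta(y_i-y_i')\|\leq\tfrac1{2r}\text{ for }1\leq i\leq d\big\}\lesssim a(\theta)^{d-1}b(\theta).
\end{equation}

Let $U(\theta,x)=\sum_{y\in F}e(\theta(|y|^2-2x\cdot y))$. For $x\in X$,
\begin{equation}\label{count}
\nu\leq|S_x\cap F|=\int_0^1e(\theta(|x|^2-n_x))U(\theta,x)\,d\theta\leq\int_0^1|U(\theta,x)|\,d\theta.
\end{equation}
By Poisson summation, $\sum_{x\in\Z^d}e(x\cdot\xi)\prod_i\varphi(x_i/r)$ is $O(r^d)$, and it vanishes unless $\|\xi_i\|\leq1/(2r)$ for all $i$. Expanding the square and using \eqref{shell}, we obtain
\begin{equation}\label{sieve}
\sum_{x\in X}|U(\theta,x)|^2\leq\sum_{x\in\Z^d}|U(\theta,x)|^2\prod_i\varphi(x_i/r)\lesssim r^d|F|\,a(\theta)^{d-1}b(\theta).
\end{equation}

Let $s_0=C_2(1+(H/K)^{1/2})$ and $\mathfrak M=\{\theta\in[0,1]:a(\theta)\geq Ks_0\}$. Recall that $|X|\leq(3r)^d$. By \eqref{ab}, we can choose $C_2\geq C_1$, depending only on $d$, so that
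\[ |\mathfrak M|\leq\frac1{2\cdot3^dH}\leq\frac m{2|X|}=\frac\nu{2|F|}. \]
Since $|U|\leq|F|$, the set $\mathfrak M$ contributes at most $\nu/2$ to the last integral in \eqref{count}. We sum the remaining part over $x\in X$, and use the Cauchy--Schwarz inequality and \eqref{sieve}. This gives
\[ \nu|X|\lesssim(r^d|X||F|)^{1/2}\int_{[0,1]\setminus\mathfrak M}a^{\frac{d-1}2}b^{\frac12}. \]

By \eqref{ab}, the set $\{a<C_1K\}$ contributes $O(K^{(d-1)/2})$ to the integral. For $s\geq C_1$, since $b\leq a$, the set $\{Ks\leq a<2Ks\}$ contributes $O((Ks)^{d/2}K^{-1}s^{-2})$. As $d>4$, the sum of these bounds over $s=2^iC_1\leq s_0$ is $O(K^{(d-2)/2}s_0^{(d-4)/2})$. Squaring, we find
\[ \nu m\lesssim r^d\big(K^{d-1}+K^{d-2}s_0^{d-4}\big)\lesssim r^d\big(K^{d-1}+H^{\frac{d-4}2}K^{\frac d2}\big). \]
Dividing by $m$ proves the lemma.
\end{proof}

The next two bounds are geometric. The second one uses the counting argument of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}.

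\begin{lem}\label{geom}
Under \eqref{config}, we have
\begin{equation}\label{pairs}
\nu m\lesssim R^{d-2}+R^{d-3+\epsilon}r^{d-\frac12}.
\end{equation}
If in addition $m\geq4(3r)^{d-3}$, then
\begin{equation}\label{tuples}
\nu\lesssim R^\epsilon H^{d-2}.
\end{equation}
\end{lem}

\begin{proof}
For $y\in F$, let $X(y)=\{x\in X:y\in S_x\}$. Then $\sum_{y\in F}|X(y)|\geq\nu|X|=m|F|$. By the Cauchy--Schwarz inequality and Lemma \ref{two},
\[ \frac{(\nu|X|)^2}{|F|}\leq\sum_{x,x'\in X}|S_x\cap S_{x'}|\lesssim|X|\Big(R^{d-2}+R^{d-3+\epsilon}\sum_{0<|z|\leq2r}h(z)^{-1/2}\Big). \]
Sorting $z$ by the greatest common divisor $q$ of its coordinates, we see that the last sum is $\lesssim\sum_{q\geq1}(r/q)^{d-1/2}\lesssim r^{d-1/2}$. This proves \eqref{pairs}.

For \eqref{tuples}, we count the tuples $(y,x_0,\dots,x_{d-2})$ such that $y\in F$ and $x_0,\dots,x_{d-2}$ are affinely independent points of $X(y)$. Let $F'=\{y\in F:|X(y)|\geq m/2\}$, so that $\sum_{y\in F'}|X(y)|\geq\nu|X|/2$. An affine subspace of dimension at most $d-3$ projects injectively to some $d-3$ coordinates. Hence it contains at most $(3r)^{d-3}\leq m/4$ points of $B_r$. Given $y\in F'$ and $x_0\in X(y)$, we therefore have at least $m/4$ choices for each of $x_1,\dots,x_{d-2}$ in turn. So the number of tuples is $\gtrsim\nu|X|m^{d-2}$.

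On the other hand, subtracting the equations of $d-1$ spheres with affinely independent centers gives $d-2$ independent linear equations. Their intersection is thus contained in a circle of radius at most $2R$. By Lemma \ref{circle}, the number of tuples is $O(R^\epsilon|X|^{d-1})$. Consequently $\nu\lesssim R^\epsilon(|X|/m)^{d-2}\lesssim R^\epsilon H^{d-2}$.
\end{proof}

\begin{proof}[Proof of \eqref{inner}]
By Lemma \ref{interp} with $L=1$, it suffices to find, for every $q>p_0$, a number $\delta>0$ such that
\begin{equation}\label{rwt}
\lambda^q|X|\lesssim\gamma^\delta K^{2-d}|F|,\qquad X=\{x\in B_r:M_j\one_F(x)>\lambda\}.
\end{equation}
We may assume $X\neq\emptyset$. Then \eqref{config} holds with some $\nu\sim\lambda R^{d-2}$. We normalize by setting
\[ \sigma=\frac\nu{R^{d-2}},\qquad N=\frac m{r^{d-2}},\qquad Z=\sigma N^{\frac{d-2}2}. \]
Then $\lambda\sim\sigma\lesssim1$ and $NH=r^2$, and hence $Z=\nu K^{2-d}H^{-(d-2)/2}$. Since $\sigma|X|=NK^{2-d}|F|$, the estimate \eqref{rwt} is equivalent to
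\begin{equation}\label{goal}
N\sigma^{q-1}\lesssim\gamma^\delta.
\end{equation}
In this notation, Lemmas \ref{arcs} and \ref{geom} give
\begin{align}
Z&\lesssim KH^{-\frac{d-4}2}+K^{-\frac{d-4}2},\label{A}\\
N\sigma&\lesssim r^{2-d}+R^\epsilon r^{1/2}K^{-1},\label{B}\\
Z&\lesssim R^\epsilon(H^{1/2}/K)^{d-2}\qquad\text{if }N\geq4\cdot3^{d-3}.\label{C}
\end{align}

We first prove an estimate with a gain, namely
\begin{equation}\label{gain}
N\sigma\lesssim\gamma^{1/4}.
\end{equation}
If $K\geq r^{3/4}$, then $r^{1/2}\leq K^{2/3}$ and $R\leq K^{7/3}$, so \eqref{gain} follows from \eqref{B}. If $K<r^{3/4}$, we use \eqref{A}. When its first term is the larger one,
\[ N\sigma=ZN^{-\frac{d-4}2}\lesssim K(NH)^{-\frac{d-4}2}=Kr^{4-d}\leq r^{-1/4}. \]
When its second term is the larger one,
\[ N\sigma\lesssim N\sigma^{\frac2{d-2}}=Z^{\frac2{d-2}}\lesssim K^{-\frac{d-4}{d-2}}\leq K^{-1/3}. \]
This proves \eqref{gain}.

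Next we prove an estimate at $p_0$ with a small loss, namely
\begin{equation}\label{loss}
N\sigma^{p_0-1}=Z^{\frac2{d-2}}\lesssim(\sigma\gamma)^{-\epsilon}.
\end{equation}
If $N<4\cdot3^{d-3}$, then $Z\lesssim1$. If $K\leq H^{1/2}$, then $Z\lesssim1$ by \eqref{A}, since $d\geq5$. In the remaining case \eqref{C} applies, and
\[ H^{1/2}\leq\min\{K,r\}\lesssim\gamma^{-1},\qquad R=K(NH)^{1/2}\leq K^2N. \]
Therefore
\[ Z\lesssim N^\epsilon K^{2\epsilon}(H^{1/2}/K)^{2\epsilon}=(NH)^\epsilon\lesssim\sigma^{-\epsilon}\gamma^{-2\epsilon}. \]
In the last step we used $N\lesssim\sigma^{-1}$, which follows from \eqref{gain}. As $\epsilon$ is arbitrary, \eqref{loss} is proved.

Finally, choose $0<\vartheta<1$ so small that $(1-\vartheta)(p_0-1)+\vartheta<q-1$. By \eqref{gain} and \eqref{loss},
\[ N=N^{1-\vartheta}N^\vartheta\lesssim\sigma^{-(1-\vartheta)(p_0-1)-\vartheta-\epsilon}\,\gamma^{\frac\vartheta4-\epsilon}. \]
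For small $\epsilon$ this gives \eqref{goal} with $\delta=\vartheta/8$, and the proof is complete.
\end{proof}

\end{document}
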